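\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{enumitem}
\usepackage{mathtools}

\newtheorem{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{prob*}{Problem}

\newcommand{\bP}{\boldsymbol{\Pi}}
\newcommand{\bS}{\boldsymbol{\Sigma}}
\newcommand{\Emp}{\mathcal{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\MT}{\mathcal{M}_T}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\UG}{\prescript{U}{}{G}}
\newcommand{\eps}{\varepsilon}

\title[A short proof of the completeness of sets of generic points]
{Borel complexity of sets of generic points in Polish dynamical systems
with a specification property: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Deka, Jackson, Kwietniak, and Mance proved that in a Polish dynamical system
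with the strong approximate product structure and at least two invariant
measures, the generic points of each invariant measure form a
$\bP^0_3$-complete set. Their theorem also covers the points whose empirical
measures accumulate on a given closed connected set of invariant measures. We
give a short proof of the whole theorem. It uses neither the ergodic theorem nor
the ergodic decomposition. Tracing enters through one lemma, the empirical
measures are controlled by one inequality, and the Wadge reduction only inserts
terms into a fixed sequence of measures.
\end{abstract}

\maketitle

\section{Introduction}

The Borel hierarchy sorts the Borel subsets of a Polish space by the number of
alternating countable unions and intersections needed to build them from open
sets. A set defined by the existence of a limit usually comes with a description
as a countable intersection of $F_\sigma$ sets, that is, as a $\bP^0_3$ set. To
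rule out a simpler description, one has to produce many points at which
convergence holds or fails in a controlled way.

This note deals with such sets in dynamics. A continuous map $T$ of a Polish
space $X$, which need not be compact, attaches to every point $x$ the sequence
of empirical measures along its orbit. The point is generic for a measure $\mu$
if this sequence converges to $\mu$.

\begin{prob*}
Locate in the Borel hierarchy the set $G_\mu$ of points generic for an invariant
measure $\mu$. For a closed connected set $V$ of invariant measures, do the same
for the points whose set of limit empirical measures equals $V$, is contained in
$V$, or contains $V$.
\end{prob*}

The model result is due to H.~Ki and T.~Linton \cite{KiLinton}: the numbers
normal in a given base form a $\bP^0_3$-complete set. D.~Airey, S.~Jackson,
D.~Kwietniak, and B.~Mance \cite{AJKM} extended it to generic points in
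subshifts with a weak form of specification. Much earlier, K.~Sigmund
\cite{Sigmund} had shown that in a compact system with specification every
nonempty closed connected set of invariant measures is the set of limit
empirical measures of some point. K.~Deka, S.~Jackson, D.~Kwietniak, and
B.~Mance joined these two lines of work. Their main theorem
\cite[Theorem~29]{DJKM}, stated below as Theorem~\ref{thm:main}, treats all
Polish systems with a property they call the strong approximate product
structure.

Our aim is to simplify its proof. The argument in \cite[\S\S6--7]{DJKM}, the
only one we know, has three stages. Each can be replaced by something more
elementary.

First, \cite{DJKM} approximates an invariant measure by a rational combination
of ergodic measures, takes generic points for these, and merges their orbits
into one orbit segment by a preliminary round of tracing. We skip this stage. For
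\emph{every} $N$, an invariant measure $\mu$ is the $\mu$-average of the
empirical measures of length $N$. So the orbit segments starting at a finite
sample of $\mu$ are jointly distributed almost like $\mu$, although none of them
need resemble $\mu$ on its own.

Second, \cite{DJKM} builds an orbit that follows a \emph{slowly varying}
sequence of measures, and estimates its empirical measures in the Prohorov
metric through a chain of intermediate specifications. We follow an
\emph{arbitrary} sequence of invariant measures, and all we need to know about
the resulting orbit is inequality \eqref{eq:key}.

Third, the reduction in \cite{DJKM} has to keep the sequence of measures slowly
varying, which it does by piecewise linear interpolation along a sparse
subsequence. Since we allow jumps, our reduction just inserts single terms into
a fixed sequence. These terms exist because $V$ is not open.

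Several ingredients are borrowed. The outline (a limit of successive tracings,
followed by a reduction of the set of integer sequences tending to infinity) is
that of \cite{DJKM}, which builds on \cite{AJKM}. The upper bounds and the
category argument for $G^V$ also come from \cite{DJKM}. Running through $V$ in
small steps is the classical device behind Sigmund's theorem. Listing blocks
with the right frequencies is the idea of Champernowne's normal number
\cite{Champernowne} and of its generalizations such as \cite{MM}. Comparing
measures in a norm is common in this subject, see \cite{PS07}. Finally, the
conclusion of our Lemma~\ref{lem:steer} resembles the definition of a strongly
generated measure, which M.~J.~Pacifico and D.~A.~Sanhueza \cite{PacSan} use to
obtain dense sets of generic points in compact systems. No result of these
papers is used in the proof.

\subsection*{Organization of the paper}
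We fix notation in \S\ref{sec:voc}, where we also state the three textbook facts
that we quote besides the Baire category theorem. The hypothesis on the system
is defined in \S\ref{sec:spec} and the sets under study in \S\ref{sec:sets}.
Their upper bounds are checked in \S\ref{sec:ub}. The tracing lemma is proved in
\S\ref{sec:aux}, and the theorem in \S\ref{sec:main}.

\section{Vocabulary and notation}\label{sec:voc}

\subsection{General}
We write $\omega=\{0,1,2,\dots\}$. A \emph{Polish dynamical system} $(X,T)$
consists of a separable space $X$ with a fixed complete metric $\rho$ and a
continuous map $T\colon X\to X$. A \emph{limit point} of a sequence is the limit
of a convergent subsequence.

\subsection{Borel sets}
The classes $\bP^0_2$ and $\bP^0_3$ consist of the $G_\delta$ sets and the
$F_{\sigma\delta}$ sets, and $\bS^0_2$, $\bS^0_3$ consist of their complements.
As in \cite{DJKM}, a set is \emph{$\bP^0_n$-hard} if it is not in $\bS^0_n$, and
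\emph{$\bP^0_n$-complete} if in addition it is in $\bP^0_n$. The terms for
$\bS^0_n$ are dual. These classes are closed under continuous preimages, so a
set that has a hard continuous preimage is hard.

\begin{fact}[{\cite[\S23.A]{Kechris}}]\label{fact:C3}
The set $\cC_3=\{\beta\in\omega^\omega:\beta(m)\to\infty\}$ is
$\bP^0_3$-complete.
\end{fact}

\subsection{Measures}
Let $\M(X)$ be the space of Borel probability measures on $X$ with the weak$^*$
topology, which is induced by the bounded continuous functions. The
$T$-invariant measures form a closed convex subset $\MT(X)$. We write $\delta_x$
for the point mass at $x$.

\begin{fact}[{\cite[\S17.E]{Kechris}}]\label{fact:dense}
The space $\M(X)$ is separable and metrizable. The measures
$\frac1p(\delta_{z_1}+\dots+\delta_{z_p})$, where $p\ge1$ and
$z_1,\dots,z_p\in X$ are not necessarily distinct, are dense in it.
\end{fact}

For a finite signed Borel measure $\sigma$ on $X$ put
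\[
\|\sigma\|=\sup\Big\{\Big|\int f\,d\sigma\Big| :
f\colon X\to[0,1]\text{ is $1$-Lipschitz}\Big\}.
\]
It is immediate that for $\mu,\nu\in\M(X)$ and $x,y\in X$ we have
\begin{equation}\label{eq:norm}
\|\mu-\nu\|\le1\qquad\text{and}\qquad\|\delta_x-\delta_y\|\le\rho(x,y).
\end{equation}
Up to a factor of two, $\|\mu-\nu\|$ is the usual bounded Lipschitz distance.

\begin{fact}[{\cite[Theorem~11.3.3]{Dudley}}]\label{fact:metric}
The metric $\|\mu-\nu\|$ induces the weak$^*$ topology on $\M(X)$.
\end{fact}

\section{A weak specification property}\label{sec:spec}

An \emph{orbit segment} $\langle x,n\rangle$ is the sequence
$x,Tx,\dots,T^{n-1}x$, and a \emph{specification} is a finite list of orbit
segments.

\begin{defn}[\cite{DJKM}]\label{def:saps}
A point $y$ \emph{$\eps$-approximately traces} the specification
$\langle x_1,n_1\rangle,\dots,\langle x_k,n_k\rangle$ if there are integers
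$a_1=0,a_2,\dots,a_k$ such that:
\begin{enumerate}[label=(\roman*)]
\item $\rho(T^ty,T^tx_1)<\eps$ for all $0\le t<n_1$;
\item for $j\ge2$, the \emph{gap} $a_j-(a_{j-1}+n_{j-1})$ lies between $0$ and
$\eps n_j$;
\item for $j\ge2$, we have $\rho(T^{a_j+t}y,T^tx_j)<\eps$ for all $0\le t<n_j$
with at most $\eps n_j$ exceptions, called \emph{errors}.
\end{enumerate}
The system has the \emph{strong approximate product structure} if for each
$\eps>0$ there is an integer $N(\eps)\ge1$ such that every specification with
all $n_j\ge N(\eps)$ is $\eps$-approximately traced by some point.
\end{defn}

In \cite{DJKM} the accuracy, the gaps, and the errors have three separate
parameters. Passing to their minimum shows that the two definitions agree.

\section{Sets defined by the statistics of orbits}\label{sec:sets}

The \emph{empirical measures} of $x\in X$ are
\[
\Emp(x,n)=\frac1n\sum_{0\le i<n}\delta_{T^ix}\qquad(n\ge1).
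\]
Each of them depends continuously on $x$. Their limit points in $\M(X)$ form a
closed set, denoted $V(x)$.

\begin{defn}
For $\mu\in\MT(X)$, the set of \emph{generic points} of $\mu$ is
$G_\mu=\{x:\Emp(x,n)\to\mu\}$. For $U,V\subseteq\MT(X)$ let
\begin{align*}
G_V&=\{x:V(x)\subseteq V\}, & G^V&=\{x:V\subseteq V(x)\},\\
G(V)&=\{x:V(x)=V\}, & \UG&=\{x:V(x)\cap U\ne\emptyset\}.
\end{align*}
\end{defn}

Without compactness $G_\mu$ may be smaller than $G(\{\mu\})$, so we keep track
of convergence as well as of limit points.

\section{Upper bounds}\label{sec:ub}

\begin{fact}\label{fact:upper}
For $\mu\in\MT(X)$ the set $G_\mu$ is $\bP^0_3$. For $V\subseteq\MT(X)$ the set
$G^V$ is $\bP^0_2$.
\end{fact}

\begin{proof}
Let $V_0$ be countable and dense in $V$. Since $V(x)$ is closed,
$G^V=G^{V_0}$. Now use the continuity of $x\mapsto\Emp(x,n)$ and the formulas
\begin{align*}
G_\mu&=\bigcap_{r\ge1}\bigcup_{m\ge1}\bigcap_{n\ge m}
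\{x:\|\Emp(x,n)-\mu\|\le1/r\},\\
G^{V_0}&=\bigcap_{v\in V_0}\bigcap_{r\ge1}\bigcup_{n\ge r}
\{x:\|\Emp(x,n)-v\|<1/r\}.\qedhere
\end{align*}
\end{proof}

\section{An auxiliary result}\label{sec:aux}

The next lemma says that every long orbit segment can be continued by an orbit
distributed almost like $\mu$. It is the only place where we appeal to
Definition~\ref{def:saps}.

\begin{lem}\label{lem:steer}
Let $(X,T)$ have the strong approximate product structure. For $\mu\in\MT(X)$
and $0<\eps\le1$ there is an integer $R=R(\mu,\eps)\ge1$ with the following
property. For all $x\in X$ and all integers $M\ge L\ge R$ there is $y\in X$ with
\begin{align}
\rho(T^iy,T^ix)&<\eps &&\text{for }0\le i<L,\label{eq:past}\\
\Big\|\sum_{L\le i<n}(\delta_{T^iy}-\mu)\Big\|&\le5\eps n
&&\text{for }L\le n\le M.\label{eq:future}
\end{align}
\end{lem}

\begin{proof}
Let $N=N(\eps)$. The map $\sigma\mapsto\frac1N\sum_{0\le t<N}\sigma\circ T^{-t}$
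of $\M(X)$ into itself is continuous and affine. It fixes $\mu$ and sends
$\delta_z$ to $\Emp(z,N)$. By Fact~\ref{fact:dense} there are therefore points
$z_1,\dots,z_p$ with $\|\frac1p\sum_j\Emp(z_j,N)-\mu\|\le\eps$, that is,
\begin{equation}\label{eq:sample}
\Big\|\sum_{j=1}^p\sum_{0\le t<N}(\delta_{T^tz_j}-\mu)\Big\|\le\eps pN.
\end{equation}
Put $R=\lceil2pN/\eps\rceil$, so that $R\ge N$. Let $y$ be a point that
$\eps$-approximately traces $\langle x,L\rangle$ followed by $M$ copies of the
list $\langle z_1,N\rangle,\dots,\langle z_p,N\rangle$. Then \eqref{eq:past}
holds.

Each copy of the list occupies an interval $I$ of times, made of $p$ traced
segments and the gaps preceding them. These intervals are consecutive, the first
starts at $L$, and $pN\le|I|\le2pN$. In particular they cover $[L,M)$. Compare
$\sum_{i\in I}(\delta_{T^iy}-\mu)$ with the sum in \eqref{eq:sample}, using
\eqref{eq:norm}. The gaps give at most $\eps pN$ extra terms, each of norm at
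most $1$. The other $pN$ terms are paired with those of \eqref{eq:sample}.
Paired terms differ in norm by at most $\eps$, except at the errors, which
number at most $\eps pN$ and where they differ by at most $1$. So the two sums
differ by at most $3\eps pN$, and
\[
\Big\|\sum_{i\in I}(\delta_{T^iy}-\mu)\Big\|\le4\eps pN\le4\eps|I|.
\]
For $L\le n\le M$, the interval $[L,n)$ consists of whole intervals $I$ and
fewer than $2pN$ further times. As $2pN\le\eps R\le\eps n$, we get
\eqref{eq:future}.
\end{proof}

\section{Main results}\label{sec:main}

We first iterate Lemma~\ref{lem:steer} along a sequence of measures. Consecutive
terms of the sequence are not required to be close.

\begin{lem}\label{lem:follow}
Let $(X,T)$ have the strong approximate product structure, let $x\in X$, and let
$0<\eps\le1$. To every sequence $(\mu_k)_{k\ge1}$ in $\MT(X)$ one can assign a
point $y$ with $\rho(x,y)\le\eps$ in such a way that the following hold.
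\begin{enumerate}[label=(\alph*)]
\item\label{it:a} Every limit point of $(\mu_k)$ belongs to $V(y)$.
\item\label{it:b} If $\|\mu_k-\mu_{k-1}\|\to0$, then $V(y)$ is exactly the set
of limit points of $(\mu_k)$. If $\mu_k\to\mu$, then $y\in G_\mu$.
\item\label{it:c} The points assigned to two sequences with the same first $k$
terms are at distance at most $2^{2-k}$.
\end{enumerate}
\end{lem}

\begin{proof}
Fix one choice of $R$ and $y$ for each set of data in Lemma~\ref{lem:steer}. Put
\[
\eps_k=2^{-k}\eps,\qquad L_0=0,\qquad L_k=kL_{k-1}+R(\mu_k,\eps_k).
\]
Let $y_1=x$, and let $y_{k+1}$ be the point that Lemma~\ref{lem:steer} gives for
$\mu_k$, $\eps_k$, the point $y_k$, and $L=L_k$, $M=L_{k+1}$. By
\eqref{eq:past}, the sequence $(y_k)$ is Cauchy, and its limit $y$ satisfies
\begin{equation}\label{eq:limit}
\rho(T^iy,T^iy_k)\le\sum_{j\ge k}\eps_j=2\eps_k\qquad\text{for }0\le i<L_k.
\end{equation}
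Taking $i=0$ gives $\rho(x,y)\le\eps$. It also gives \ref{it:c}, because $y_k$
depends only on $\mu_1,\dots,\mu_k$.

Let $L_k\le n\le L_{k+1}$ and write
\[
n\big(\Emp(y,n)-\mu_k\big)=L_k\big(\Emp(y,L_k)-\mu_k\big)
+\sum_{L_k\le i<n}(\delta_{T^iy}-\mu_k).
\]
With $y_{k+1}$ in place of $y$, the last sum has norm at most $5\eps_kn$ by
\eqref{eq:future}. Passing to $y$ changes each of its terms by at most
$2\eps_{k+1}=\eps_k$, by \eqref{eq:limit} and \eqref{eq:norm}. Hence
\begin{equation}\label{eq:key}
\|\Emp(y,n)-\mu_k\|\le\frac{L_k}{n}\,\|\Emp(y,L_k)-\mu_k\|+6\eps_k
\qquad\text{for }L_k\le n\le L_{k+1}.
\end{equation}
For $n=L_{k+1}$ this yields
\[
\eta_k:=\|\Emp(y,L_{k+1})-\mu_k\|\le\frac1{k+1}+6\eps_k\longrightarrow0,
\]
which proves \ref{it:a}. For $k\ge2$ and any $L_k\le n\le L_{k+1}$, inequality
\eqref{eq:key} now yields
\[
\|\Emp(y,n)-\mu_k\|\le\eta_{k-1}+\|\mu_{k-1}-\mu_k\|+6\eps_k.
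\]
Under either hypothesis of \ref{it:b}, the right side tends to $0$ as
$k\to\infty$. Together with \ref{it:a}, this proves \ref{it:b}.
\end{proof}

\begin{thm}[Deka, Jackson, Kwietniak, Mance]\label{thm:main}
Let $(X,T)$ be a Polish dynamical system with the strong approximate product
structure.
\begin{enumerate}[label=(\roman*)]
\item\label{main1} If $|\MT(X)|\ge2$, then $G_\mu$ is $\bP^0_3$-complete for
every $\mu\in\MT(X)$.
\item\label{main2} Let $V\subseteq\MT(X)$ be nonempty, closed, and connected,
and suppose that $U=\MT(X)\setminus V$ is nonempty. Then $G_V$ and $G(V)$ are
$\bP^0_3$-hard, $\UG$ is $\bS^0_3$-hard, and $G^V$ is $\bP^0_2$-complete. All
four sets are dense in $X$.
\end{enumerate}
\end{thm}

\begin{proof}
We begin with \ref{main2}. The space $\MT(X)$ is convex, hence connected, so $V$
is not open in it. Choose $\nu_0,\nu_1,\ldots\in U$ converging to some
$\bar\mu\in V$.

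Let $(v_m)_{m\in\omega}$ be a sequence in $V$ all of whose tails are dense in
$V$. The points that can be reached from $\bar\mu$ within $V$ by finitely many
steps of size less than $2^{-m}$ form a nonempty, relatively clopen subset of
$V$, hence all of $V$. So there is a finite sequence $\Gamma_m$ in $V$ that goes
from $\bar\mu$ to $v_m$ and back to $\bar\mu$ by such steps.

Fix $x\in X$ and $0<\eps\le1$. For $\beta\in\omega^\omega$, let $\pi(\beta)$ be
the point that Lemma~\ref{lem:follow} assigns to the concatenation
\begin{equation}\label{eq:sequence}
\Gamma_0,\ \nu_{\beta(0)},\ \Gamma_1,\ \nu_{\beta(1)},\ \Gamma_2,\
\nu_{\beta(2)},\ \dots
\end{equation}
The first $k$ terms of \eqref{eq:sequence} depend only on
$\beta(0),\dots,\beta(k-1)$, so $\pi\colon\omega^\omega\to X$ is continuous by
Lemma~\ref{lem:follow}\ref{it:c}. There are two cases.
\begin{itemize}
\item If $\beta\in\cC_3$, then $\nu_{\beta(m)}\to\bar\mu$. So the steps of
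\eqref{eq:sequence} tend to $0$. Its limit points lie in the closed set $V$, and
they fill $V$ because every $v_m$ appears. By
Lemma~\ref{lem:follow}\ref{it:b}, $V(\pi(\beta))=V$.
\item If $\beta\notin\cC_3$, then $\beta$ takes some value $b$ infinitely often.
By Lemma~\ref{lem:follow}\ref{it:a}, $\nu_b\in V(\pi(\beta))\cap U$.
\end{itemize}
Therefore
\[
\pi^{-1}(G(V))=\pi^{-1}(G_V)=\cC_3\qquad\text{and}\qquad
\pi^{-1}(\UG)=\omega^\omega\setminus\cC_3,
\]
and Fact~\ref{fact:C3} gives the three hardness claims. All values of $\pi$ lie
within $\eps$ of $x$, and $x$ and $\eps$ were arbitrary. So $\UG$ and $G(V)$ are
dense, and so are the supersets $G_V$ and $G^V$ of $G(V)$.

Lemma~\ref{lem:follow}, applied to a constant sequence, shows that $G_{\nu_0}$
is dense too. This set misses $G^V$, so $G^V$ has empty interior. If $G^V$ were
an $F_\sigma$ set, it would thus be meagre. But it is a dense $G_\delta$ set by
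Fact~\ref{fact:upper}, so the Baire category theorem rules this out. Hence $G^V$
is $\bP^0_2$-complete.

For \ref{main1}, use the same map $\pi$ with $V=\{\mu\}$. If $\beta\in\cC_3$,
then \eqref{eq:sequence} converges to $\mu$, so $\pi(\beta)\in G_\mu$ by
Lemma~\ref{lem:follow}\ref{it:b}. Otherwise $V(\pi(\beta))$ contains some
$\nu_b\ne\mu$, so $\pi(\beta)\notin G_\mu$. Thus $\pi^{-1}(G_\mu)=\cC_3$, and
$G_\mu$ is $\bP^0_3$-complete by Facts~\ref{fact:C3} and~\ref{fact:upper}.
\end{proof}

\begin{rem}
The same map gives the lower bounds for Birkhoff averages in
\cite[Theorem~31]{DJKM}, which are proved there by a second reduction. Let
$\varphi$ be bounded and continuous, and let $\mu,\nu\in\MT(X)$ satisfy
$\alpha=\int\varphi\,d\mu\ne\int\varphi\,d\nu$. Take $V=\{\mu\}$ and
$\nu_b=\mu+2^{-b}(\nu-\mu)$. For $\beta\in\cC_3$, the Birkhoff averages of
$\varphi$ at $\pi(\beta)$ converge to $\alpha$. For $\beta\notin\cC_3$ they
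diverge, because $V(\pi(\beta))$ contains both $\mu$ and some $\nu_b$ by
Lemma~\ref{lem:follow}\ref{it:a}. So the set where the averages converge to
$\alpha$ is $\bP^0_3$-hard, and the set where they diverge is $\bS^0_3$-hard.
\end{rem}

\begin{thebibliography}{10}

\bibitem{AJKM}
D.~Airey, S.~Jackson, D.~Kwietniak, and B.~Mance, \emph{Borel complexity of sets
of normal numbers via generic points in subshifts with specification}, Trans.
Amer. Math. Soc. \textbf{373} (2020), no.~7, 4561--4584.

\bibitem{Champernowne}
D.~G. Champernowne, \emph{The construction of decimals normal in the scale of
ten}, J. London Math. Soc. \textbf{8} (1933), 254--260.

\bibitem{DJKM}
K.~Deka, S.~Jackson, D.~Kwietniak, and B.~Mance, \emph{Borel complexity of sets
of points with prescribed Birkhoff averages in Polish dynamical systems with a
specification property}, arXiv:2210.08937 (2022).

\bibitem{Dudley}
R.~M. Dudley, \emph{Real analysis and probability}, Cambridge Studies in
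Advanced Mathematics, vol.~74, Cambridge University Press, Cambridge, 2002.

\bibitem{Kechris}
A.~S. Kechris, \emph{Classical descriptive set theory}, Graduate Texts in
Mathematics, vol.~156, Springer-Verlag, New York, 1995.

\bibitem{KiLinton}
H.~Ki and T.~Linton, \emph{Normal numbers and subsets of $\mathbb{N}$ with given
densities}, Fund. Math. \textbf{144} (1994), no.~2, 163--179.

\bibitem{MM}
M.~G. Madritsch and B.~Mance, \emph{Construction of $\mu$-normal sequences},
Monatsh. Math. \textbf{179} (2016), 259--280.

\bibitem{PacSan}
M.~J. Pacifico and D.~A. Sanhueza, \emph{Generic points, generated measures, and
the Borel hierarchy}, arXiv:2612.45717.

\bibitem{PS07}
C.-E. Pfister and W.~G. Sullivan, \emph{On the topological entropy of saturated
sets}, Ergodic Theory Dynam. Systems \textbf{27} (2007), 929--956.

\bibitem{Sigmund}
K.~Sigmund, \emph{On dynamical systems with the specification property}, Trans.
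Amer. Math. Soc. \textbf{190} (1974), 285--299.

\end{thebibliography}

\end{document}
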